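\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\hn}{\mathcal H^{N-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Per}{Per}

\title[Phase transitions with wells of bounded variation]
{Sharp interface limit of multi-phase transitions with wells of bounded variation}
\author{Claude}
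\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $\Gamma$-limit of vectorial Modica--Mortola functionals whose potential depends continuously on the phase variable and on a prescribed field of bounded variation. The finitely many wells need only have bounded variation. They may jump, have a Cantor part, and collide, and nothing is assumed on the growth of the potential near them. For continuous wells of unbounded variation we find the critical H\"older exponent. The proofs use neither the existence of minimizing geodesics nor bounds on their Euclidean length.
\end{abstract}

\maketitle

\section{Introduction}

When a mixture separates in a nonuniform environment, its stable phases change from point to point. They may merge where the temperature reaches a critical value, and they may change abruptly across an inclusion. In the van der Waals--Cahn--Hilliard theory such a system is described by the energy
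\[
\F_\e(u):=\int_\Omega\Big[\frac1\e W(x,u(x))+\e|\nabla u(x)|^2\Big]\,dx,
\qquad u\in H^1(\Omega;\R^M),
\]
where $W(x,\cdot)\ge0$ vanishes exactly at the wells $z_1(x),\dots,z_k(x)$.

We identify the limit of $\F_\e$ as $\e\to0$ when $W(x,p)=V(T(x),p)$, the function $V$ is continuous, and the field $T$ and the wells have bounded variation. This covers, for example, $W(x,p)=\prod_i|p-z_i(x)|^{q_i}$ for arbitrary $z_i\in BV\cap L^\infty$ and $q_i>0$. We also determine how rough continuous wells can be before the result fails.

\subsection{Previous works}
For potentials independent of $x$ the limit was found by Modica \cite{Mod} and Sternberg \cite{Ste}, and for vector-valued phases by Fonseca and Tartar \cite{FT}, Baldo \cite{Bal}, and Ambrosio \cite{Amb}. Two moving scalar wells were studied in \cite{Ste} and by Bouchitt\'e \cite{Bou}, whose Lipschitz wells are allowed to touch.

The first result for moving vectorial wells is due to Cristoferi and Gravina \cite[Theorem 1.4]{CG}. They assume that the wells are Lipschitz and uniformly separated, and that $W$ is locally Lipschitz, exactly quadratic near the wells, and at least linear at infinity. Their proof rests on a uniform bound for the Euclidean length of minimizing geodesics, and their statement for colliding wells is conditional on such a bound. Cristoferi, Fonseca, and Ganedi \cite{CFG} required only two-sided quadratic bounds, and allowed piecewise Lipschitz wells that merge or jump across a polyhedral partition.

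The most general $\Gamma$-convergence theorem known to us is that of Cristoferi, Deutsch, and Pignatelli \cite{CDP}. It concerns two separated wells which are of class $W^{1,2}\cap C^0$ on each piece of a piecewise $C^2$ partition of $\Omega$. The potential is piecewise continuous, is comparable to a doubling function of the distance from the wells, grows at least linearly, and satisfies a relative continuity condition in $x$. The proof again passes through a bound on the length of geodesics, which they show can fail for more general potentials. They prove compactness for two separated $BV$ wells, and leave $\Gamma$-convergence for more wells, or less regular ones, to future work.

Two other lines of research are close to ours. Poliakovsky \cite{Pol1,Pol2} obtained upper bounds at $BV$ states for very general singular perturbations with $C^1$ integrands, as well as lower bounds given by abstract cell formulas. For a nonlocal scalar model, Davoli and Tasso \cite{DT} treated separated wells of class $C^{0,\alpha}$ with $\alpha>1/2$, observing that such wells have asymptotically zero energy.

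\subsection{Statement of the main results}
Let $\Omega\subset\R^N$ be open, bounded, and Lipschitz, with $N\ge2$, and let $M,k\ge1$. The following hypotheses are always in force.
\begin{enumerate}[label=(H.\arabic*)]
\item $W(x,p)=V(T(x),p)$, where $T\in BV(\Omega;\R^{N'})$ takes values in a compact set $K\subset\R^{N'}$, and $V\colon K\times\R^M\to[0,\infty)$ is continuous.
\item There are continuous maps $\zeta_1,\dots,\zeta_k\colon K\to\R^M$ such that $V(\theta,p)=0$ if and only if $p\in Z(\theta):=\{\zeta_1(\theta),\dots,\zeta_k(\theta)\}$.
\item There are $R,c_0>0$ such that $V(\theta,p)\ge c_0$ whenever $|p|\ge R$.
\end{enumerate}
The wells are $z_i:=\zeta_i\circ T$. We call them \emph{separated} if $\zeta_i(\theta)\ne\zeta_j(\theta)$ for all $\theta\in K$ and $i\ne j$; this is not assumed unless stated. Potentials that are continuous on $\overline\Omega\times\R^M$ correspond to $K=\overline\Omega$ and $T(x)=x$.

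We set $\F_\e:=\infty$ on $L^1(\Omega;\R^M)\setminus H^1(\Omega;\R^M)$, fix a sequence $\e_n\to0^+$, and write $\F_n:=\F_{\e_n}$. All $\Gamma$-limits are taken in $L^1(\Omega;\R^M)$.

\begin{definition}
For $\theta,\theta^\pm\in K$ and $a,b,a^\pm\in\R^M$ let
\begin{gather*}
d_\theta(a,b):=\inf\Big\{\int_0^1 2\sqrt{V(\theta,\gamma)}\,|\gamma'|\,dt:\ \gamma\in W^{1,1}((0,1);\R^M),\ \gamma(0)=a,\ \gamma(1)=b\Big\},\\
\sigma(\theta^+,a^+;\theta^-,a^-):=\inf_{p\in\R^M}\big\{d_{\theta^+}(a^+,p)+d_{\theta^-}(p,a^-)\big\}.
\end{gather*}
\end{definition}

If $\theta^+=\theta^-=\theta$, then $\sigma=d_\theta(a^+,a^-)$. The two-sided formula is the one used in \cite{CDP} on the boundaries of the partition.

Where two wells collide, the energy does not control the area of the interface between them. The domain of the limit has to reflect this.

\begin{definition}
A bounded function $f$ on $\Omega$ is \emph{$BV$ near $\theta\in K$} if $\phi(T)f\in BV(\Omega)$ for some $\phi\in C^1_c(\R^{N'})$ equal to $1$ in a neighborhood of $\theta$. For $I\subset\{1,\dots,k\}$ consider the relatively open set
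\[
U_I:=\{\theta\in K:\ \zeta_i(\theta)\ne\zeta_j(\theta)\text{ for all }i\in I,\ j\notin I\}.
\]
A measurable map $\ell\colon\Omega\to\{1,\dots,k\}$ is an \emph{admissible labeling} if, for every $I$, the function $\one_{\{\ell\in I\}}$ is $BV$ near every point of $U_I$. We write $z_\ell(x):=z_{\ell(x)}(x)$ and $\X:=\{z_\ell:\ell\text{ admissible}\}$.
\end{definition}

Every labeling in $BV(\Omega)$, that is, every Caccioppoli partition, is admissible. For separated wells there are no others, by Lemma \ref{lem:near}. If $u\in\X$, then $(T,u)$ has one-sided limits $(T^\pm,u^\pm)$ at $\hn$-a.e.\ point and the jump set $J_u$ is rectifiable, by Lemma \ref{lem:structure}.

\begin{definition}
For $u\in\X$ put $\sigma_u:=\sigma(T^+,u^+;T^-,u^-)$, which vanishes outside $J_u$, and
\[
\F_0(u):=\int_{J_u}\sigma_u\,d\hn .
\]
Set $\F_0:=\infty$ on $L^1(\Omega;\R^M)\setminus\X$.
\end{definition}

\begin{theorem}\label{thm:main}
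Assume \textup{(H.1)--(H.3)}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\sup_n\F_n(u_n)<\infty$, then a subsequence of $\{u_n\}$ converges in $L^1$ to some $u\in\X$.
\item If $u_n\to u$ in $L^1$, then $\F_0(u)\le\liminf_n\F_n(u_n)$.
\item If $z_1,\dots,z_k\in BV(\Omega;\R^M)$, then $\F_n$ $\Gamma$-converges to $\F_0$.
\end{enumerate}
\end{theorem}

To go beyond $BV$ wells we need a condition on the way they collide.
\begin{enumerate}[label=(H.\arabic*),start=4]
\item For $i\ne j$ there is a continuous function $g_{ij}\colon K\to[0,\infty)$, vanishing exactly on $\{\zeta_i=\zeta_j\}$, such that $g_{ij}\circ T\in BV(\Omega)$ and $d_\theta(\zeta_i(\theta),\zeta_j(\theta))\le g_{ij}(\theta)$ for all $\theta\in K$.
\end{enumerate}
Using segments as competitors, we have
\begin{equation}\label{eq:segment}
d_\theta(a,b)\le C|a-b|\qquad\text{for }\theta\in K,\ |a|,|b|\le R.
\end{equation}
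Hence (H.4) holds for separated wells, with $g_{ij}$ constant, and for $BV$ wells, with $g_{ij}=C|\zeta_i-\zeta_j|$.

\begin{theorem}\label{thm:criterion}
Assume \textup{(H.1)--(H.4)} and $\hn(J_{z_i})=0$ for all $i$. Then $\F_n$ $\Gamma$-converges to $\F_0$ if and only if for every $i$ there are $v^i_n\to z_i$ in $L^1$ with $\F_n(v_n^i)\to0$.
\end{theorem}

This criterion leads to sharp regularity thresholds. In the next statement, $\Gamma$-convergence of $\F_\e$ means $\Gamma$-convergence along every sequence $\e_n\to0^+$.

\begin{theorem}\label{thm:sharp}
Assume \textup{(H.1)--(H.3)} with $K=\overline\Omega$ and $T(x)=x$, and let $q>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $W(x,p)\le C\dist(p,Z(x))^q$ for $|p|\le R$, and the wells are of class $C^{0,\alpha}$ with $\frac2{q+2}<\alpha\le1$, then $\F_\e$ $\Gamma$-converges to $\F_0$.
\item There are two separated scalar wells of class $C^{0,2/(q+2)}$ such that, for $W(x,p)=\dist(p,Z(x))^q$, we have $\liminf_{\e\to0}\inf\F_\e>0=\min\F_0$. In this case $\Gamma$-convergence to $\F_0$ fails along every sequence.
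\item Let the wells be separated, and let $W(x,p)$ be comparable to $\dist(p,Z(x))^2$ for $|p|\le R$. Then the condition
\begin{equation}\label{eq:besov}
\int_{\Omega\cap(\Omega-h)}\max_i|z_i(x+h)-z_i(x)|^2\,dx=o(|h|)\qquad\text{as }h\to0
\end{equation}
is sufficient for $\F_\e$ to $\Gamma$-converge to $\F_0$, and the same condition with $\min_i$ in place of $\max_i$ is necessary. In particular, if the differences $z_i-z_j$ are constant, \eqref{eq:besov} is necessary and sufficient.
\end{enumerate}
\end{theorem}

Finally, we impose a mass constraint. Define
\[
\omega(\rho):=\sup\{V(\theta,p):\ \theta\in K,\ \dist(p,Z(\theta))\le\rho\},
\]
so that $\omega(\rho)\to0$ as $\rho\to0$. Given $\mathcal M\in\R^M$, let $\F_n^{\mathcal M}$ and $\F_0^{\mathcal M}$ equal $\F_n$ and $\F_0$ when $\int_\Omega u\,dx=\mathcal M$, and $\infty$ otherwise.

\begin{theorem}\label{thm:mass}
Assume \textup{(H.1)--(H.3)}, that the wells are separated and belong to $BV$, and that $\omega(\rho)=o(\rho)$. Then $\F_n^{\mathcal M}$ $\Gamma$-converges to $\F_0^{\mathcal M}$. This may fail if only $\omega(\rho)=O(\rho)$, even when $W$ does not depend on $x$.
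\end{theorem}

\subsection{Sketch of the strategy}
For compactness and the lower bound we compose $u_n$ with scalar test functions, as in \cite{Bal,Amb}. The natural choice, the distance $d_\theta$ from a well, need not be Lipschitz in $\theta$. We lower the conformal factor by a small constant instead. This changes the distance very little, and it produces one test function that is valid for all nearby $\theta$. Localizing in $\theta$ then creates large errors. However, those carried by the diffuse part of $DT$ do not charge the interface, and those carried by its jump part account exactly for the formula for $\sigma$.

The upper bound has three ingredients. First, any sequence whose energy is controlled by a finite measure can be modified near a rectifiable set so that it pays only $\sigma_u$ there. No polyhedral approximation is involved, which matters because interfaces cannot be moved off $J_T$. Second, for $u\in BV$, a Lipschitz truncation with slope $\lambda/\e$, $\lambda\ll1$, provides such a sequence with arbitrarily small energy away from $J_u$. Third, colliding wells are handled by an induction over the possible patterns of collision.

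\subsection{A discussion on the assumptions}
With $T(x)=x$, Theorem \ref{thm:main} contains \cite[Theorem 1.4]{CG}. Given a finite partition of $\Omega$ into Lipschitz sets $\Omega_j$, the choice $T(x)=(x,j)$ on $\Omega_j$ and $K=\bigcup_j\overline{\Omega_j}\times\{j\}$ shows that it also contains the $\Gamma$-convergence theorem of \cite{CDP} for $N\ge2$. The choice $T=(z_1,\dots,z_k)$ gives the example at the beginning of the paper.

Some assumption on the wells beyond continuity is needed, by Theorem \ref{thm:sharp}(ii). That a condition like (H.3) can replace linear growth was shown by Leoni \cite{Leo} for fixed wells under a mass constraint. The compactness theorem of \cite{CDP} allows Carath\'eodory potentials that are not of the form (H.1), so it is not contained in ours. We do not treat Dirichlet conditions, or the mass constraint for colliding wells.

\subsection{Outline of the paper}
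Section \ref{sec:prelim} gathers the facts on $BV$ functions that we use and describes the class $\X$. Section \ref{sec:dist} contains lower and upper approximations of $\sigma$. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and the other three theorems in Section \ref{sec:variants}.

\section{Preliminaries}\label{sec:prelim}

We write $|A|$ for Lebesgue measure, $B_r$ for the open ball $B(0,r)$, $t_+:=\max\{t,0\}$, and $\F_n(v;A)$ for the energy of $v$ in $A$. ``Rectifiable'' means countably $\hn$-rectifiable. The constants $C,c>0$ may change from line to line.

\subsection{Functions of bounded variation}
A function $f$ has \emph{one-sided limits} $f^\pm(x)$ at $x$ in the direction $\nu$ if the averages of $|f-f^\pm(x)|$ over $\{y\in B(x,r):\pm(y-x)\cdot\nu>0\}$ tend to zero with $r$. The jump set $J_f$ consists of the points where this happens with $f^+\ne f^-$. We use the following facts from \cite{AFP}.

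\begin{enumerate}[label=(B.\arabic*)]
\item Countably many $BV$ functions have, at $\hn$-a.e.\ point, one-sided limits in a common direction $\nu$. For $f\in BV$ the set $J_f$ is rectifiable, and $Df=\widetilde Df+D^jf$ with $D^jf=(f^+-f^-)\otimes\nu\,\hn\res J_f$ (Theorems 3.77 and 3.78).

\item The diffuse part $\widetilde Df$ vanishes on sets that are $\sigma$-finite for $\hn$. Consequently $r^{1-N}|\widetilde Df|(B(x,r))\to0$ as $r\to0$ for $|\widetilde Df|$-a.e.\ $x$ (Proposition 3.92 and Theorem 2.56).

\item If $\psi\in C^1_c(\R^{N'}\times\R^M)$ and $v\in H^1(\Omega;\R^M)$, then, with precise representatives (Theorem 3.96),
\begin{align*}
D[\psi(T,v)]={}&\nabla_p\psi(T,v)\nabla v\,dx+\nabla_\theta\psi(T,v)\widetilde DT\\
&+[\psi(T^+,v)-\psi(T^-,v)]\,\nu\,\hn\res J_T .
\end{align*}

\item Let $f\in BV(\Omega)$ and $h\in C^1(\R^{N-1})$, and orient the graph of $h$ by its upward normal. For a.e.\ $y$ with $(y,h(y))\in\Omega$, the essential limits of $f(y,h(y)+t)$ as $t\to0^\pm$ are $f^\pm(y,h(y))$ (Theorem 3.108).

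\item A bounded $f\in BV(\Omega)$ has an extension in $BV(\R^N)$ with the same bound and with $|Df|(\partial\Omega)=0$ (Proposition 3.21, followed by projection onto a ball).
\end{enumerate}

\subsection{Admissible labelings}

\begin{lemma}\label{lem:near}
The functions that are $BV$ near $\theta$ form an algebra containing $BV\cap L^\infty$. If $f$ is $BV$ near $\theta$ and takes finitely many values, then every function of $f$ is $BV$ near $\theta$. If $f$ is $BV$ near each point of a compact set $K'\subset K$, then $\phi(T)f\in BV(\Omega)$ for some $\phi\in C_c^1(\R^{N'})$ equal to $1$ near $K'$.
\end{lemma}

\begin{proof}
The first claim holds because $BV\cap L^\infty$ is an algebra containing every $\phi(T)$. The second follows by polynomial interpolation. For the third, cover $K'$ by the interiors of finitely many sets $\{\phi_m=1\}$ with $\phi_m(T)f\in BV$, and take $\phi=1-\prod_m(1-\phi_m)$.
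\end{proof}

\begin{lemma}\label{lem:structure}
Let $u\in\X$. There is a countable family of $BV$ functions, including $T$, with the following property. Wherever they all have one-sided limits in a direction $\nu$, so does $u$; moreover $u^\pm\in Z(T^\pm)$, and $u^+=u^-$ if none of them jumps. In particular, $J_u$ is rectifiable.
\end{lemma}

\begin{proof}
Write $u=z_\ell$ with $\ell$ admissible. For every $I$ choose countably many cut-off functions $\phi_{I,m}$ such that $f_{I,m}:=\phi_{I,m}(T)\one_{\{\ell\in I\}}\in BV(\Omega)$ and such that, near each point of $U_I$, one of them equals $1$.

Suppose that $T$ and all the $f_{I,m}$ have one-sided limits at $x$, and let $\theta=T^+(x)$. For $a\in Z(\theta)$ put $I_a=\{i:\zeta_i(\theta)=a\}$. Then $\theta\in U_{I_a}$, so $\one_{\{\ell\in I_a\}}$ has the limit $f_{I_a,m}^+(x)$ on the positive side, for any $m$ such that $\phi_{I_a,m}=1$ near $\theta$. This limit is $0$ or $1$. The sets $I_a$ partition $\{1,\dots,k\}$, so it is $1$ for exactly one $a$. Continuity of the $\zeta_i$ gives $u^+(x)=a$. The negative side is treated in the same way, and it gives the same value if none of the functions jumps. The last claim follows from (B.1).
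\end{proof}

\subsection{$\Gamma$-convergence}
Let $\F''(u):=\inf\{\limsup_n\F_n(u_n):u_n\to u\text{ in }L^1\}$. The infimum is attained and $\F''$ is lower semicontinuous in $L^1$; see \cite{DM}. Once Theorem \ref{thm:main}(ii) is known, $\Gamma$-convergence to $\F_0$ amounts to $\F''\le\F_0$.

\section{Approximation of the geodesic distance}\label{sec:dist}

The next lemma replaces the length bounds of \cite{CG,CFG,CDP}. The first-entry, last-exit argument in its proof is borrowed from \cite[Proposition 3.2]{CG}.

\begin{lemma}\label{lem:test}
Let $\theta_0\in K$, $a\in\R^M$, and $\Lambda,\eta>0$. There are $f\in C^1_c(\R^M)$ and a neighborhood $U$ of $\theta_0$ such that, on $\R^M$,
\[
\big|f-(\Lambda-d_{\theta_0}(a,\cdot))_+\big|\le\eta,\qquad
|\nabla f|\le2\sqrt{V(\theta,\cdot)}\quad\text{for all }\theta\in U\cap K.
\]
\end{lemma}

\begin{proof}
Let $F=2\sqrt{V(\theta_0,\cdot)}$. For $0<t<\sqrt{c_0}$ let $d^t\le d_{\theta_0}$ be the pseudodistance with conformal factor $(F-t)_+$. Take $\rho\in(0,1)$ so small that the closed balls of radius $\rho$ about the distinct points of $Z(\theta_0)$ are disjoint. Outside their interiors $F\ge m_\rho>0$.

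Given a curve, consider the first of these balls that it meets, and replace the part between its first and last visit to that ball by a segment. Repeat this on the remaining part of the curve. We insert at most $k$ segments, each of $F$-length at most $C\rho$, and on the arcs that are kept $(F-t)_+\ge(1-t/m_\rho)F$. Therefore
\[
d_{\theta_0}\le(1-t/m_\rho)^{-1}d^t+Ck\rho\qquad\text{for }t<m_\rho .
\]
Letting $t\to0$ and then $\rho\to0$, we see that $f_t:=(\Lambda-d^t(a,\cdot))_+$ converges uniformly to $(\Lambda-d_{\theta_0}(a,\cdot))_+$.

Fix $t$ for which the error is at most $\eta/2$. By (H.3), $f_t$ has compact support. It is Lipschitz, and $|\nabla f_t|\le(F-t)_+$ a.e. Since $F$ is uniformly continuous on compact sets, a sufficiently fine mollification $f$ of $f_t$ satisfies $|f-f_t|\le\eta/2$ and $|\nabla f|\le(F-t/2)_+$. Choose $U$ so that $2\sqrt{V(\theta,\cdot)}\ge F-t/2$ on $\supp f$ for $\theta\in U\cap K$.
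\end{proof}

\begin{corollary}\label{cor:dual}
Let $\Psi$ be the set of $\psi\in C^1_c(\R^{N'}\times\R^M)$ with $|\nabla_p\psi|\le2\sqrt V$ on $K\times\R^M$. Then
\[
\sigma(\theta^+,a^+;\theta^-,a^-)\le\sup_{\psi\in\Psi}\Big\{\psi(\theta^+,a^+)-\psi(\theta^-,a^-)-\sup_p\big[\psi(\theta^+,p)-\psi(\theta^-,p)\big]\Big\}.
\]
\end{corollary}

\begin{proof}
Let $f^\pm,U^\pm$ be given by Lemma \ref{lem:test} for $(\theta^\pm,a^\pm)$. Take $\phi^\pm\in C^1_c(U^\pm;[0,1])$ with $\phi^\pm(\theta^\pm)=1$. If $\theta^+=\theta^-$, choose $\psi=\phi^+(\theta)f^+(p)$. The expression in braces is then at least $\min\{\Lambda,\sigma\}-2\eta$. Otherwise take $\phi^\pm$ with disjoint supports and choose $\psi=\phi^+f^+-\phi^-f^-$. The expression in braces is then at least
\[
\inf_p\big[\min\{\Lambda,d_{\theta^+}(a^+,p)\}+\min\{\Lambda,d_{\theta^-}(a^-,p)\}\big]-4\eta\ge\min\{\Lambda,\sigma\}-4\eta .
\]
Let $\Lambda\to\infty$ and $\eta\to0$.
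\end{proof}

For the upper bound we use Modica's reparametrization \cite{Mod}.

\begin{lemma}\label{lem:profile}
Let $a^\pm\in Z(\theta^\pm)$ and $\xi,\eta>0$. There is a Lipschitz map $\gamma\colon\R\to\R^M$, equal to $a^\pm$ when $\pm s$ is large, such that
\[
\sum_\pm\int_{\{\pm s>0\}}\big[\xi^{-1}V(\theta^\pm,\gamma)+\xi|\gamma'|^2\big]\,ds<\sigma(\theta^+,a^+;\theta^-,a^-)+\eta .
\]
\end{lemma}

\begin{proof}
Choose a point $p$ and rectifiable curves from $p$ to $a^\pm$ whose lengths, weighted by $2\sqrt{V(\theta^\pm,\cdot)}$, add up to less than $\sigma+\eta$. Starting from $\gamma(0)=p$, run through them for $\pm s>0$ with speed $\xi^{-1}\sqrt{V(\theta^\pm,\gamma)+\delta}$, and stop at $a^\pm$. The integrand is at most $2\sqrt{V(\theta^\pm,\gamma)+\delta}\,|\gamma'|$, so any small $\delta>0$ will do.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Compactness}

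\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(i)}]
By Young's inequality, $\int_\Omega\sqrt{W(x,u_n)}\,|\nabla u_n|\,dx\le C$.

\textbf{Step 1:} (\emph{large values}). Let $f_n=(|u_n|-R)_+$. By (H.3), $\|\nabla f_n\|_{L^1}\le C$ and $|\{f_n>0\}|\le C\e_n$. The H\"older and Sobolev inequalities give
\[
\|f_n\|_{L^1}\le C\e_n^{1/N}\big(\|f_n\|_{L^1}+\|\nabla f_n\|_{L^1}\big),
\]
so $f_n\to0$ in $L^1$. Since $|u_n|\le R+f_n$, it is enough to find a subsequence that converges a.e.\ to an element of $\X$.

\textbf{Step 2:} (\emph{test functions}). For each $I$ choose countably many $\phi_{I,m}\in C^1_c(\R^{N'})$ with $K\cap\supp\phi_{I,m}\subset U_I$, such that near each point of $U_I$ one of them equals $1$. Over $K\cap\supp\phi_{I,m}$, the graphs of the $\zeta_i$ with $i\in I$ and those with $i\notin I$ form two disjoint compact sets. Let $h_{I,m}\in C^1_c(\R^{N'}\times\R^M)$ equal $1$ near the first and $0$ near the second, and put $\psi_{I,m}=\phi_{I,m}h_{I,m}$.

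The gradient $\nabla_p\psi_{I,m}$ vanishes near the zero set of $V$. Hence $|\nabla_p\psi_{I,m}|\le C_{I,m}\sqrt V$ on $K\times\R^M$, and by (B.3) the sequence $\psi_{I,m}(T,u_n)$ is bounded in $BV(\Omega)$. Along a diagonal subsequence each of these sequences converges a.e.\ to a $BV$ function, and $W(x,u_n(x))\to0$ a.e.

\textbf{Step 3:} (\emph{the limit}). At a point $x$ where all these limits exist, $\{u_n(x)\}$ is bounded and its cluster points lie in $Z(T(x))$. Let $a$ be one of them, let $I=\{i:z_i(x)=a\}$, and choose $m$ with $\phi_{I,m}(T(x))=1$. The function $\psi_{I,m}(T(x),\cdot)$ equals $1$ at $a$ and $0$ on $Z(T(x))\setminus\{a\}$, so there is no other cluster point. Thus $u_n\to z_\ell$ a.e.\ for some measurable $\ell$. This labeling is admissible, because
\[
\phi_{I,m}(T)\one_{\{\ell\in I\}}=\psi_{I,m}(T,z_\ell)\in BV(\Omega).\qedhere
\]
\end{proof}

\subsection{Liminf inequality}

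\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(ii)}]
We may assume that the lower limit is a finite limit, so that $u\in\X$ by (i). We may also assume that the measures $\mu_n=2\sqrt{W(x,u_n)}\,|\nabla u_n|\,dx$ converge weakly-$*$ in $\Omega$ to a measure $\mu$. Then $\mu(\Omega)\le\lim_n\F_n(u_n)$. Let $g$ be the density of the absolutely continuous part of $\mu$ with respect to the $\sigma$-finite measure $\hn\res J_u$. It suffices to prove $g\ge\sigma_u$.

For $\psi\in\Psi$ and a unit vector $e$ set
\[
G_{\psi,e}:=\sup_p\big\{[\psi(T^+,p)-\psi(T^-,p)]\,e\cdot\nu\big\},
\]
so that $|G_{\psi,e}|\le C_\psi|T^+-T^-|$. By (B.3), $\psi(T,u_n)$ is bounded in $BV$ and, as measures,
\[
e\cdot D[\psi(T,u_n)]\le\mu_n+C_\psi|\widetilde DT|+G_{\psi,e}\,\hn\res J_T .
\]
The last two terms do not depend on $n$. Hence $\psi(T,u)\in BV$, and the same inequality holds with $u,\mu$ in place of $u_n,\mu_n$. We restrict it to $J_u$, where diffuse parts vanish by (B.2), and take densities:
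\[
g\ge[\psi(T^+,u^+)-\psi(T^-,u^-)]\,e\cdot\nu-G_{\psi,e}\qquad\hn\text{-a.e.\ on }J_u .
\]
Outside a single null set this holds for a countable dense set of directions $e$ and for a countable uniformly dense subset of $\Psi$. By continuity it holds there for all $e$ and $\psi$. Taking $e=\nu(x)$ and applying Corollary \ref{cor:dual}, we obtain $g(x)\ge\sigma_u(x)$.
\end{proof}

\subsection{Limsup inequality}

We prove one lemma for each of the three ingredients described in the introduction.

\begin{definition}
Let $\kappa$ be a finite Borel measure on $\R^N$. A sequence $\{w_n\}\subset H^1(\Omega;\R^M)$ is \emph{controlled by $\kappa$} if it is bounded in $L^\infty$ and there are $L\ge1$ and $\delta_n\to0$ such that
\begin{equation}\label{eq:control}
\F_n(w_n;A)\le\min\big\{\kappa(A+B_{L\e_n}),\ L|A|/\e_n\big\}+\delta_n
\qquad\text{for all Borel }A\subset\Omega .
\end{equation}
\end{definition}

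\begin{lemma}\label{lem:layer}
Let $u=z_\ell$ with $\ell\in BV(\Omega)$, and let $w_n\to u$ in $L^1$ be controlled by $\kappa$. Let $S\subset\Omega$ be a rectifiable Borel set with $\kappa\res S\ll\hn$. Then for every $\eta>0$ there is a sequence $\{u_n\}\subset H^1(\Omega;\R^M)$, bounded in $L^\infty$, such that $|\{u_n\ne w_n\}|=O(\e_n)$ and
\[
\limsup_n\F_n(u_n)\le\F_0(u)+\kappa(\overline\Omega\setminus S)+3\eta .
\]
In particular, $\F''(u)\le\F_0(u)+\kappa(\overline\Omega\setminus S)$.
\end{lemma}

\begin{proof}
A \emph{patch} is a compact set $\Gamma\subset S$ which in suitable orthonormal coordinates has the form $\{(y,h(y)):y\in Y\}$, with $h\in C^1(\R^{N-1})$ and $|\nabla h|\le1$. Up to an $\hn$-null set, $S$ is a countable disjoint union of patches. Given a patch, we orient it upwards and write
\[
\xi=\sqrt{1+|\nabla h|^2},\qquad \hat f(y,t)=f(y,h(y)+t).
\]
Since $u$ is a continuous function of $(T,\ell)\in BV$, (B.4) gives, for a.e.\ $y\in Y$, the essential limits
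\begin{equation}\label{eq:traces}
(\hat T,\hat u)(y,t)\to(T^\pm,u^\pm)(y,h(y))\qquad\text{as }t\to0^\pm .
\end{equation}

\textbf{Step 1:} (\emph{behavior of $w_n$ next to a patch}). Choose $\tau_n\to0$ such that $\e_n/\tau_n\to0$ and $\|w_n-u\|_{L^1}/\tau_n\to0$. Let
\[
A_n=\{(y,h(y)+t):\ y\in Y,\ 2L\e_n<|t|<\tau_n\}.
\]
The point $(y,h(y)+t)$ has distance at least $|t|/\sqrt2$ from $\Gamma$. So, for large $n$, the set $A_n+B_{L\e_n}$ lies in $(\Gamma+B_{2\tau_n})\setminus\Gamma$, whose $\kappa$-measure tends to zero. By \eqref{eq:control},
\begin{equation}\label{eq:side}
\F_n(w_n;A_n)\to0 .
\end{equation}
We claim that for every $m>2L$
\begin{equation}\label{eq:measure}
\hat w_n(y,\e_ns)\to u^\pm(y,h(y))\quad\text{in measure on }Y\times\{2L<\pm s<m\}.
\end{equation}
Consider the upper side. Every subsequence has a further subsequence along which, for a.e.\ $y\in Y$,
\[
\int_{2L\e_n}^{\tau_n}\sqrt{V(\hat T,\hat w_n)}\,|\partial_t\hat w_n|\,dt\to0,
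\qquad
\frac1{\tau_n}\int_0^{\tau_n}|\hat w_n-\hat u|\,dt\to0 .
\]
Fix such a $y$ for which \eqref{eq:traces} holds and the curves $\hat w_n(y,\cdot)$ are absolutely continuous. The second limit provides $t_n\in(2L\e_n,\tau_n)$ with $\hat w_n(y,t_n)\to u^+$. For each small $\rho>0$, the function $V(\theta,p)$ has a positive lower bound when $\theta$ is near $T^+$ and $\rho\le|p-u^+|\le2\rho$. By the first limit, for large $n$ the curve $\hat w_n(y,\cdot)$ cannot cross this annulus on $(2L\e_n,\tau_n)$. So it stays within $2\rho$ of $u^+$ on that interval, and \eqref{eq:measure} follows.

\textbf{Step 2:} (\emph{choice of finitely many profiles}). Choose finitely many disjoint patches whose union $S'$ satisfies $\kappa(S\setminus S')<\eta$, and put $\eta'=\eta/(1+\hn(S'))$. For an integer $m>2L+1$ let $\beta_m(s)=\min\{1,(m-|s|)_+\}$. For $\gamma\in H^1((-m,m);\R^M)$ and $\hn$-a.e.\ $x\in S'$ define
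\begin{gather*}
\gamma_x(s):=\beta_m(s)\gamma(s)+(1-\beta_m(s))u^\pm(x)\qquad\text{for }\pm s>0,\\
E(x;m,\gamma):=\sum_\pm\int_{\{0<\pm s<m\}}\big[\xi^{-1}V(T^\pm(x),\gamma_x)+\xi|\gamma_x'|^2\big]\,ds,
\end{gather*}
where $\xi$ is evaluated at the point below $x$. If $\gamma$ is the profile given by Lemma \ref{lem:profile} for the data at $x$, then $\gamma_x=\gamma$ for large $m$. Moreover, $E(x;m,\cdot)$ is continuous in $H^1$. Hence for a.e.\ $x\in S'$ there are an integer $m$ and a polynomial curve $\gamma$ with rational coefficients such that
\begin{equation}\label{eq:good}
E(x;m,\gamma)<\sigma_u(x)+\eta' .
\end{equation}
There are only countably many such pairs. By inner regularity we find finitely many disjoint compact subsets $\Gamma_j$ of the chosen patches such that $\kappa(S\setminus\bigcup_j\Gamma_j)<\eta$ and such that on each $\Gamma_j$ a single pair $(m,\gamma)$ satisfies \eqref{eq:good}.

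\textbf{Step 3:} (\emph{definition of $u_n$}). Consider one of the patches $\Gamma=\Gamma_j$, with its data $Y,h,m,\gamma$. Take a bounded open set $O\supset Y$ and $\varphi\in C^1_c(O;[0,1])$ equal to $1$ near $Y$. In the layer
\[
\Sigma_n=\{(y,h(y)+\e_ns):\ y\in O,\ |s|<m\}
\]
define
\[
u_n:=w_n+\varphi(y)\beta_m(s)\big(\gamma(s)-w_n\big).
\]
If each $O$ is a small enough neighborhood of its $Y$ and $n$ is large, then the layers of different patches are disjoint and lie in $\Omega$, and $\Sigma_n\supset\Gamma+B_{L\e_n}$. Set $u_n=w_n$ outside the layers. The functions $u_n$ belong to $H^1$, are uniformly bounded, and differ from $w_n$ on a set of measure $O(\e_n)$.

\textbf{Step 4:} (\emph{estimate of the energy}). The first bound in \eqref{eq:control} shows that the energy outside the layers has upper limit at most
\[
\kappa\Big(\overline\Omega\setminus\bigcup_j\Gamma_j\Big)\le\kappa(\overline\Omega\setminus S)+\eta .
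\]

In $\Sigma_n$ we have $|u_n|\le C$ and $|\nabla u_n|\le|\nabla w_n|+C/\e_n+C|\nabla\varphi|$, with $C$ independent of $n$, $O$, and $\varphi$. By the second bound in \eqref{eq:control}, the energy in the part of $\Sigma_n$ over $O\setminus Y$ has upper limit at most $C\mathcal L^{N-1}(O\setminus Y)$. We choose the sets $O$ so that these terms add up to less than $\eta$.

The energy in the part of $\Sigma_n$ over $Y$ equals
\[
\int_Y\int_{-m}^m\big[V(T,u_n)+|\e_n\nabla u_n|^2\big]\,ds\,dy,
\]
where the functions are evaluated at $(y,h(y)+\e_ns)$. In this region $u_n=\beta_m\gamma+(1-\beta_m)w_n$ and
\[
\e_n\nabla u_n=(1-\beta_m)\e_n\nabla w_n+\big[\beta_m\gamma'+\beta_m'(\gamma-w_n)\big]\otimes(-\nabla h,1).
\]
The function $w_n$ enters only where $|s|>m-1>2L$. By \eqref{eq:side}, the first term of the gradient tends to zero in $L^2(dy\,ds)$. All other quantities are bounded, and they converge in measure by \eqref{eq:traces} and \eqref{eq:measure}. So this part of the energy converges to
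\[
\int_Y\xi\,E\big((y,h(y));m,\gamma\big)\,dy=\int_\Gamma E(x;m,\gamma)\,d\hn\le\int_\Gamma(\sigma_u+\eta')\,d\hn .
\]
The sum of these terms over all patches is at most $\F_0(u)+\eta$. Adding the three contributions proves the lemma.
\end{proof}

Mollification is not suitable for producing controlled sequences, since it moves $u$ off the wells on a large set and $V$ may be very steep there. We use Lipschitz truncation instead; see \cite{AF} and \cite[Section 6.6]{EG} for this classical tool.

\begin{lemma}\label{lem:trunc}
Let $u\in BV(\Omega;\R^M)$ satisfy $u(x)\in Z(T(x))$ a.e., and let $\eta>0$. There are Lipschitz functions $w_n$ with $|\{w_n\ne u\}|=O(\e_n)$, controlled by a measure $\kappa$ such that $\kappa\res J_u\ll\hn$ and $\kappa(\overline\Omega\setminus J_u)\le\eta$.
\end{lemma}

\begin{proof}
Extend $u$ to $\R^N$ by (B.5), with $|u|\le R$. Fix $\lambda,\tau\in(0,1)$ and put $r=\e_n/\lambda$. Constants without a subscript do not depend on $n,\lambda,\tau$.

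\textbf{Step 1:} (\emph{truncation}). Let $G$ be the set of Lebesgue points $x$ of $u$ such that
\[
|Du|(B(x,s))\le s^N/r\qquad\text{for all }0<s\le2r .
\]
The Poincar\'e inequality on dyadic balls gives $|u(x)-u(x')|\le C|x-x'|/r$ for $x,x'\in G$ with $|x-x'|\le r$. For $|x-x'|>r$ the same estimate follows from $|u|\le R$. Extend $u|_G$ to a function $w_n$ on $\R^N$ with $|w_n|\le R$ and Lipschitz constant at most $C/r$.

The Vitali covering lemma, and the fact that $\nabla w_n=\nabla u$ a.e.\ on $G$, give for every Borel set $A\subset\R^N$
\begin{equation}\label{eq:vitali}
|A\setminus G|\le Cr\,|Du|(A+B_{2r}),\qquad\int_A|\nabla w_n|\,dx\le C|Du|(A+B_{2r}).
\end{equation}
In particular $|\{w_n\ne u\}|=O(\e_n)$. Let $P=\{|w_n-u|>\tau\}$. Almost everywhere in $\Omega$, the function $W(x,w_n)$ is at most $C$, is at most $\omega(\tau)$ outside $P$, and vanishes on $G$. Also $\e_n|\nabla w_n|\le C\lambda$. Thus for Borel $A\subset\Omega$ we have $\F_n(w_n;A)\le C|A|/\e_n$ and
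\begin{equation}\label{eq:rough}
\F_n(w_n;A)\le C\Big(\lambda+\frac{\omega(\tau)}\lambda\Big)|Du|(A+B_{2r})+\frac C{\e_n}|A\cap P| .
\end{equation}

\textbf{Step 2:} (\emph{only jumps contribute to $P$}). Let $m(x)=r^{1-N}|Du|(B(x,3r))$. By \eqref{eq:vitali}, the variation of $w_n-u$ in $B(x,r)$ is at most $Cr^{N-1}m(x)$. If $m(x)$ is below a dimensional constant, \eqref{eq:vitali} also shows that $w_n-u$ vanishes on at least half of this ball. The Sobolev--Poincar\'e and Chebyshev inequalities then give
\[
|P\cap B(x,r)|\le C_\tau r^N\min\{1,m(x)\}^{\frac N{N-1}} .
\]
For larger $m(x)$ this inequality is trivial. Split $m=m^j+\widetilde m$ according to $|Du|=|D^ju|+|\widetilde Du|$. Integrating over $x\in A+B_r$ and using Fubini's theorem, we get
\begin{align*}
|A\cap P|&\le C_\tau\int_{A+B_r}\Big[m^j+\widetilde m\,\min\{1,\widetilde m\}^{\frac1{N-1}}\Big]dx\\
&\le C_\tau r\,|D^ju|(A+B_{4r})
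+C_\tau r\int_{\R^N}\min\big\{1,r^{1-N}|\widetilde Du|(B(y,6r))\big\}^{\frac1{N-1}}\,d|\widetilde Du|(y).
\end{align*}
The last integral does not depend on $A$. It tends to zero as $n\to\infty$, by (B.2) and dominated convergence. In view of \eqref{eq:rough}, the sequence $\{w_n\}$ is controlled, with some $L\ge4/\lambda$, by
\[
\kappa=C\Big(\lambda+\frac{\omega(\tau)}\lambda\Big)|Du|+\frac{C_\tau}\lambda|D^ju| .
\]
We have $\kappa\res J_u\ll\hn$. Since $|Du|(\partial\Omega)=0$,
\[
\kappa(\overline\Omega\setminus J_u)\le C\big(\lambda+\omega(\tau)/\lambda\big)|Du|(\Omega).
\]
This is at most $\eta$ if we choose first $\lambda$ and then $\tau$ small.
\end{proof}

It remains to reduce to Caccioppoli partitions. Cutting along a well-chosen level set near a collision is an idea of Bouchitt\'e \cite{Bou}, also used in \cite{CG}. With three or more wells, merging two labels changes the cost of their interfaces with the other phases, and these may have infinite area. We therefore perform the mergers in order, starting from the most degenerate collisions.

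\begin{lemma}\label{lem:density}
Assume \textup{(H.4)} and $\F_0(z_i)<\infty$ for all $i$. If $\F_0(u)<\infty$, there are labelings $\ell_n\in BV(\Omega)$ such that $z_{\ell_n}\to u$ in $L^\infty$ and $\limsup_n\F_0(z_{\ell_n})\le\F_0(u)$.
\end{lemma}

\begin{proof}
List the partitions $\pi_1,\dots,\pi_b$ of $\{1,\dots,k\}$ so that the number of classes is nondecreasing. Let $K_m$ be the compact set of those $\theta\in K$ for which $i\mapsto\zeta_i(\theta)$ is constant on each class of $\pi_m$. Let $\mathcal A_m$ be the set of admissible labelings $\ell$ with $\F_0(z_\ell)<\infty$ that are $BV$ near every point of $K_1\cup\dots\cup K_m$. Then $u$ has a labeling in $\mathcal A_0$. Since $K_b=K$, Lemma \ref{lem:near} gives $\mathcal A_b\subset BV(\Omega)$.

By a diagonal argument it suffices to approximate $u=z_\ell$ with $\ell\in\mathcal A_{m-1}$, in the sense of the statement, using labelings in $\mathcal A_m$. We may assume $K_m\ne\emptyset$.

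\textbf{Step 1:} (\emph{merging labels}). Let $\bar\imath$ be the least element of the class of $i$ in $\pi_m$, and let $\bar\ell$ be obtained by applying $i\mapsto\bar\imath$ to $\ell$. We claim that $\bar\ell$ is $BV$ near every $\theta\in K_m$. If different classes give different wells at $\theta$, then $\theta\in U_I$ for every class $I$, and the claim follows from admissibility. Otherwise $\theta\in K_j$ for a partition $\pi_j$ with fewer classes. Then $j<m$, so $\ell$ is $BV$ near $\theta$, and so is $\bar\ell$. By Lemma \ref{lem:near} there is $\phi$, equal to $1$ near $K_m$, with
\[
f:=\phi(T)\bar\ell\in BV(\Omega).
\]

The function $g=\sum_{i\ne\bar\imath}g_{i\bar\imath}$ vanishes exactly on $K_m$. Let $A_t=\{x\in\Omega:g(T(x))\le t\}$. By the coarea formula, $t\mapsto\Per(A_t;\Omega)$ is integrable on $(0,1)$. Hence there is a sequence $t\to0^+$ along which
\begin{equation}\label{eq:coarea}
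t\Per(A_t;\Omega)\to0 .
\end{equation}
We consider only such $t$, small enough that $\phi=1$ on $\{g\le t\}$. Define $\ell_t=\bar\ell$ on $A_t$ and $\ell_t=\ell$ elsewhere, and let $u_t=z_{\ell_t}$. By compactness of $K$, $u_t\to u$ in $L^\infty$.

For every polynomial $Q$,
\[
Q(\ell_t)=\one_{A_t}Q(f)+(1-\one_{A_t})Q(\ell).
\]
The first term is in $BV(\Omega)$. The second is $BV$ near $\theta$ whenever $Q(\ell)$ is, and also whenever $g(\theta)<t$. Therefore $\ell_t$ is admissible and is $BV$ near every point of $K_1\cup\dots\cup K_m$.

\textbf{Step 2:} (\emph{estimate of the energy}). By Lemma \ref{lem:structure} and (B.1), the functions $T,u,u_t,f,\one_{A_t}$ have one-sided limits in a common direction at $\hn$-a.e.\ point. The triple $(T,u,u_t)$ takes values in the compact set of all $(\theta,\zeta_i(\theta),\zeta_j(\theta))$ such that either $j=i$, or $j=\bar\imath$ and $g(\theta)\le t$. So do its one-sided limits. Hence $d_{T^\pm}(u^\pm,u_t^\pm)\le t$, and
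\[
\sigma_{u_t}\le\sigma_u+2t\qquad\hn\text{-a.e.}
\]

Let $J=\{|f^+-f^-|\ge1\}$, so that $\hn(J)\le|Df|(\Omega)$. At $\hn$-a.e.\ point outside $J\cup J_{\one_{A_t}}$, the set $A_t$ has density $0$ or $1$. In the first case $\sigma_{u_t}=\sigma_u$. In the second case $f^\pm\in\{1,\dots,k\}$, so both equal the same $i$, and $\sigma_{u_t}=\sigma_{z_i}$. It follows that
\[
\F_0(u_t)\le\F_0(u)+2t\big(\Per(A_t;\Omega)+|Df|(\Omega)\big)+\sum_i\int_{J_{z_i}}\min\{2t,\sigma_{z_i}\}\,d\hn .
\]
Thus $\ell_t\in\mathcal A_m$. The error terms tend to zero by \eqref{eq:coarea} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(iii)}]
If $\ell\in BV(\Omega)$, then $u=z_\ell\in BV(\Omega;\R^M)$. Lemmas \ref{lem:trunc} and \ref{lem:layer}, with $S=J_u$, give $\F''(u)\le\F_0(u)$. By \eqref{eq:segment}, (H.4) holds and $\F_0(z_i)\le C|Dz_i|(\Omega)$. Lemma \ref{lem:density} and the lower semicontinuity of $\F''$ now extend the inequality to every $u$.
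\end{proof}

\section{Proofs of the variants of the main result}\label{sec:variants}

Let $\Pi$ be the projection of $\R^M$ onto $\overline{B_R}$. Since $\Pi$ is $1$-Lipschitz, $V$ is bounded on $K\times\overline{B_R}$, and (H.3) holds, we have
\begin{equation}\label{eq:proj}
\F_\e(\Pi\circ v)\le C\F_\e(v).
\end{equation}
Below, $\varrho_\delta$ is a standard mollifier at scale $\delta$.

\subsection{Proof of Theorem \ref{thm:criterion}}
Since $\F_0(z_i)=0$, the condition is necessary. Conversely, suppose that it holds. By \eqref{eq:proj} we may assume $|v^i_n|\le R$. By Lemma \ref{lem:density} it is enough to prove $\F''(z_\ell)\le\F_0(z_\ell)$ for $\ell\in BV(\Omega)$.

Extend $\chi=(\one_{\{\ell=1\}},\dots,\one_{\{\ell=k\}})$ by (B.5), and let $\chi^n=\chi*\varrho_{\e_n}$. Take a smooth $\Theta\colon\R\to[0,1]$ equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac34,\infty)$, and set
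\[
w_n=\sum_i\Theta(\chi^n_i)\,v_n^i,\qquad P_n=\{x\in\Omega:|\chi^n(x)-\chi(x)|\ge\tfrac14\}.
\]
Then $\{w_n\}$ is bounded and converges to $z_\ell$ in $L^1$. Near every point of $\Omega\setminus P_n$, the function $w_n$ coincides with one of the $v_n^i$. Everywhere, its energy density is at most $C/\e_n+C\e_n\sum_i|\nabla v^i_n|^2$. Hence, for Borel $A\subset\Omega$,
\[
\F_n(w_n;A)\le\frac C{\e_n}|A\cap P_n|+C\sum_i\F_n(v_n^i).
\]
Moreover,
\[
|A\cap P_n|\le4\int_A|\chi^n-\chi|\,dx\le C\e_n|D\chi|(A+B_{2\e_n}).
\]
So $\{w_n\}$ is controlled by $\kappa=C|D\chi|$. For $S=J_\chi\cap\Omega$ we have $\kappa\res S\ll\hn$ and $\kappa(\overline\Omega\setminus S)=0$. Lemma \ref{lem:layer} gives the required inequality. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

\textbf{Step 1:} (\emph{proof of \textup{(i)}}). Integrating along a segment, we find
\[
d_x(z_i(x),z_j(x))\le C|z_i(x)-z_j(x)|^{(q+2)/2}.
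\]
Since $\alpha(q+2)/2>1$, (H.4) holds with $g_{ij}=C\dist(\cdot,\{z_i=z_j\})$, or with a constant if this set is empty.

Extend $z_i$ to a $C^{0,\alpha}$ function on $\R^N$ bounded by $R$, and let $\delta=\e^{(q+2)/(2q)}$. Then
\[
\F_\e(z_i*\varrho_\delta)\le C\Big(\frac{\delta^{\alpha q}}\e+\e\delta^{2\alpha-2}\Big)
=C\Big(\e^{\frac{\alpha(q+2)-2}2}+\e^{\frac{\alpha(q+2)-2}q}\Big)\to0,
\]
and Theorem \ref{thm:criterion} applies.

\textbf{Step 2:} (\emph{a pointwise inequality}). Suppose that the wells are separated. For $v\in H^1(\Omega;\R^M)$ let $\rho_v(x)=\dist(v(x),Z(x))$. If $|h|$ is small, independently of $v$, then for a.e.\ $x\in\Omega\cap(\Omega-h)$
\begin{equation}\label{eq:incr}
\min_i|z_i(x+h)-z_i(x)|\le|v(x+h)-v(x)|+\rho_v(x)+\rho_v(x+h).
\end{equation}
Indeed, the right-hand side is at least $|z_i(x+h)-z_j(x)|$ for some $i,j$. If $i\ne j$, this exceeds the left-hand side by separation and uniform continuity.

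\textbf{Step 3:} (\emph{proof of \textup{(ii)}}). Let $\alpha=2/(q+2)$, and let $Q\Subset\Omega$ be a cube of side $a$ with edges parallel to the axes. Take the Weierstrass function
\[
z_1(x)=\sum_{j\ge0}2^{-\alpha j}\cos(2^{j+1}\pi x_1/a),\qquad z_2=z_1+1 .
\]
Since $0<\alpha<1$, these wells are of class $C^{0,\alpha}$. A shift by $h=2^{-j-1}a\,e_1$ changes the sign of the $j$-th term, so Parseval's identity gives
\[
\int_Q|z_1(x+h)-z_1(x)|^2\,dx\ge c|h|^{2\alpha}.
\]
The integrand is at most $C|h|^{2\alpha}$. Hence $|z_1(x+h)-z_1(x)|\ge c|h|^\alpha$ on a subset of $Q$ of measure at least $c$, with $c$ independent of $j$.

For large $j$, one of the three terms on the right of \eqref{eq:incr} is therefore at least $c|h|^\alpha/3$ on a subset of $Q$ of measure at least $c/3$. Since $\int_Q|v(x+h)-v(x)|^2dx\le|h|^2\int_\Omega|\nabla v|^2dx$, we obtain
\[
\F_\e(v)\ge c\min\big\{\e|h|^{2\alpha-2},\ |h|^{\alpha q}/\e\big\}\qquad\text{for all }v .
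\]
Now $2-2\alpha=\alpha q$. For every small $\e$ we can choose $j$ so that $|h|^{\alpha q}$ is comparable to $\e$. Thus $\inf\F_\e\ge c>0$, while $\F_0(z_1)=0$.

\textbf{Step 4:} (\emph{proof of \textup{(iii)}}). Assume \eqref{eq:besov}. Since $\Omega$ is Lipschitz, there are a finite smooth partition of unity $\{\varphi_m\}$ on $\overline\Omega$ and smooth compactly supported probability densities $\varrho^m$ with the following property: $x+\e y\in\Omega$ whenever $x\in\Omega\cap\supp\varphi_m$, $y\in\supp\varrho^m$, and $\e$ is small. Set
\[
v_\e(x)=\sum_m\varphi_m(x)\int z_i(x+\e y)\varrho^m(y)\,dy .
\]
Then $|v_\e|\le R$. Jensen's inequality, the identity $\int\nabla\varrho^m=0$, and \eqref{eq:besov} give
\[
\|v_\e-z_i\|_{L^2}^2=o(\e),\qquad\|\nabla v_\e\|_{L^2}^2\le C+o(1/\e).
\]
Hence $\F_\e(v_\e)\to0$, and Theorem \ref{thm:criterion} applies.

Conversely, $\Gamma$-convergence to $\F_0$ implies $\inf\F_\e\to0$. By \eqref{eq:proj} there are $v_\e$ with $|v_\e|\le R$ and $\F_\e(v_\e)\to0$. Take $\e=|h|$. Then $\int_\Omega\rho_{v_\e}^2\,dx=o(|h|)$, and the Sobolev extension theorem gives
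\[
\int_{\Omega\cap(\Omega-h)}|v_\e(x+h)-v_\e(x)|^2\,dx\le C|h|^2\|v_\e\|_{H^1}^2=o(|h|).
\]
Squaring and integrating \eqref{eq:incr} yields the necessary condition. \qed

\subsection{Proof of Theorem \ref{thm:mass}}

\textbf{Step 1:} (\emph{$\Gamma$-convergence}). The constraint is closed in $L^1$, so only the upper bound needs proof. Let $\F_0^{\mathcal M}(u)<\infty$ and $\eta>0$. Since the wells are separated, $u=z_\ell$ with $\ell\in BV(\Omega)$. Lemmas \ref{lem:trunc} and \ref{lem:layer} give a bounded sequence $\{u_n\}$ with
\[
|\{u_n\ne u\}|=O(\e_n),\qquad\limsup_n\F_n(u_n)\le\F_0(u)+4\eta .
\]
As in \cite{CG}, we restore the mass by adding the constant $c_n=|\Omega|^{-1}\int_\Omega(u-u_n)\,dx=O(\e_n)$. We use the definition of $\omega$ on $\{u_n=u\}$, and the uniform continuity of $V$ on compact sets elsewhere, to get
\[
\F_n(u_n+c_n)-\F_n(u_n)\le|\Omega|\frac{\omega(|c_n|)}{\e_n}+o(1)\frac{|\{u_n\ne u\}|}{\e_n}\to0 .
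\]
Since $\eta$ is arbitrary, the upper bound follows.

\textbf{Step 2:} (\emph{a counterexample}). Let $M=2$ and $\mathcal M=0$. Let $\Sigma$ be the closed upper unit semicircle, with endpoints $a^\pm=(\pm1,0)$. For $\delta\ge0$ put
\[
W_\delta(p)=\delta\dist(p,\{a^+,a^-\})+2\dist(p,\Sigma),\qquad\widetilde W_\delta(p)=W_\delta(p)+p_2 .
\]
We have $p_2\ge-\dist(p,\Sigma)$. So $W_\delta$ for $\delta>0$, and $\widetilde W_\delta$ for $\delta\ge0$, are Lipschitz potentials satisfying (H.1)--(H.3) with wells $a^\pm$.

The geodesic distance between the wells for $W_\delta$ is at most $C\sqrt\delta$, as we see by following $\Sigma$. For $\widetilde W_\delta$ it is at least the distance $d_0>0$ associated with $\widetilde W_0$. On the other hand, the two potentials give the same energy to every $v$ with $\int_\Omega v\,dx=0$. By Theorem \ref{thm:main}(ii) applied to $\widetilde W_\delta$, every sequence of zero mean converging to some $u\in\X$ has, for the potential $W_\delta$,
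\[
\liminf_n\F_n(u_n)\ge d_0\,\hn(J_u).
\]
For small $\delta$ this exceeds $\F_0(u)$ whenever $\hn(J_u)>0$. \qed

\end{document}
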